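# Localization observables from the stress tensor: a short proof by sums of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moretti constructed causal localization observables from the stress tensor of the free massive scalar field. He also proved that the conditional observables of a finite laboratory belong to a local von Neumann algebra, and so commute at causal separation. We give short, self-contained proofs of both results. The main step is to write the smeared energy density as an integral of squares of local field operators, minus a constant, with norm convergence on each Schwartz vector. This formula constructs the operator, bounds it below and localizes it. Haag duality is not needed, and the locality theorem extends from double cones to all open sets.

## 1. Previous results and what is new

Moretti's paper [1], which builds on one-particle constructions [2, 3, 4], has two main results.

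* **Global localization** (Theorem 5.2 of [1]). The stress tensor defines positive operator-valued measures (POVMs) on spacelike planes that satisfy Castrigiano's causality condition.
* **Commutativity** (Theorem 6.17, resting on Theorems 6.2 and 6.4). The conditional POVMs of a laboratory belong to the algebra of a surrounding double cone. Theorem 6.10 relates them to the global construction.

The proofs in [1] are the only ones I know. Theorems A and B below cover all five theorems, with the following simplifications.

| Step | In [1] | Here |
|---|---|---|
| Boundedness of the global effects | kernel estimates in each particle sector | positivity and Plancherel |
| Causality | quoted from [3] | Lemma 1 |
| Existence of the local energy | kernel operators preserving Schwartz space | Lemma 2 |
| Its lower bound | quoted energy inequality | Lemma 2 |
| Its locality | mutual locality of Wick polynomials, then Haag duality | Lemma 2 |
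| Its self-adjointness | quoted theorem of Sanders | a resolvent computation |
| Conditional POVM | Friedrichs extensions, Vitali–Hahn–Saks | one strong limit |

No lemma of [1] is used. We assume only standard analysis, spectral theory and the textbook construction of the free field [10, §X.7].

The locality statement is also stronger than in [1]. For example, it gives commutativity for a laboratory and a sufficiently distant spherical shell around it. No two double cones separate these.

**Credit.** The half-space Fourier argument in Lemma 2 is the standard way to prove quantum energy inequalities, and the constant $1/16\pi^2$ is that of Fewster and Eveson [5, 6]. Approximating Wick polynomials by field polynomials is classical [7, 8]. The self-adjointness argument is a variant of the commutator method of Glimm–Jaffe, Nelson and Faris–Lavine [9, 10]. Deriving causality from a conserved causal current follows [3, 4]. The contribution here is to use the energy-inequality identity as an *operator* identity, which removes most of the original proof.

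## 2. Setting and statements

The signature is $(-,+,+,+)$. Fix a future unit timelike vector $u$, and coordinates in which $u=(1,0,0,0)$. A *plane* $\Sigma$ is a spacelike affine hyperplane. Its future unit normal is $v$, so $v^0=|u\cdot v|$. Its Lebesgue measure is $dx$, and $|\Delta|$ is the measure of $\Delta\subset\Sigma$. Put $F_x(y)=F(y-x)$ and $\hat g(\xi)=\int e^{-i\xi\cdot y}g(y)\,d^4y$. The letter $C$ denotes constants that may change from line to line.

**The field.** Let $\mathcal F=\bigoplus_n\mathcal H_n$ be the Bose Fock space over the shell of mass $m>0$, with measure $d\mu=d^3p/(2(2\pi)^3p^0)$. It has vacuum $\Omega$, number operator $\mathcal N$, and the usual positive-energy representation $U$ of the orthochronous Poincaré group. Write $U_x$ for translations, and put
$$H=d\Gamma(p^0)\ge m\mathcal N,\qquad N=H+1,\qquad H^{-1/2}\Omega=0 .$$
Let $\mathcal D$ be the space of finite-particle vectors with Schwartz wave functions. On $\mathcal D$ define
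$$(a_p\Psi)_n=\sqrt{n+1}\,\Psi_{n+1}(p,\cdot),\qquad a(k)=\int k(p)\,a_p\,d\mu,\qquad a^*(k)=a(\bar k)^*|_{\mathcal D},$$
$$\phi^+(y)=\int e^{ip\cdot y}a_p\,d\mu,\qquad \phi(g)=a(\hat g(-\,\cdot))+a^*(\hat g).$$
The space $\mathcal D$ is invariant under $U$, $\phi(g)$, $H^{-1/2}$ and real powers of $H+\epsilon$ for $\epsilon>0$. We use the canonical commutation relations and
$$\|a^\#(k)\Psi\|\le\|k\|_2\,\|(\mathcal N+1)^{1/2}\Psi\|,\qquad \int b(p)\|a_p\Psi\|^2d\mu=\langle\Psi,d\Gamma(b)\Psi\rangle .$$

For open $O$, let $\mathfrak W(O)$ be the von Neumann algebra generated by the $e^{i\overline{\phi(g)}}$ with real $g\in C_c^\infty(O)$. By the Weyl relations, algebras of causally separated sets commute. A self-adjoint operator is *affiliated* with $\mathfrak W(O)$ if it commutes with all unitaries in $\mathfrak W(O)'$. Its bounded Borel functions then belong to $\mathfrak W(O)$.

**The energy density.** For $\Psi\in\mathcal D$, the expectation of $:\!\phi(y)\phi(z)\!:$ is
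$$w_\Psi(y,z)=2\operatorname{Re}\langle\phi^+(y)\Psi,\phi^+(z)\Psi\rangle+2\operatorname{Re}\langle\Psi,\phi^+(y)\phi^+(z)\Psi\rangle .\tag{1}$$
This function is symmetric, is smooth with bounded derivatives, and solves the Klein–Gordon equation in each variable. Let primes denote derivatives in $z$, and put $L=\partial_\alpha\partial'^\alpha+m^2$. The expectation of $:\!T_{\mu\nu}\!:(y)\,u^\mu v^\nu$ is
$$t_\Psi(y)=\big[\partial_v\partial'_u-\tfrac12(u\cdot v)L\big]w_\Psi\big|_{z=y}.$$
Write $t_\Psi[F]=\int Ft_\Psi\,d^4y$. Then $t_\Psi[F_x]=t_{U_x^{-1}\Psi}[F]$. We specify operators by their quadratic forms; other matrix elements follow by polarization.

**Theorem A (global localization).** *Let $0\le F\in C_c^\infty(\mathbb R^4)$ with $\int F=1$. There is a unique family of bounded operators $A(\Delta)=A_F^u(\Delta)$, indexed by the Borel subsets of planes, satisfying (a) and (b).*

*(a) $A(\Delta)$ preserves each $\mathcal H_n$ and annihilates $\Omega$. On each plane, $A$ is a normalized POVM on $\Omega^\perp$.*

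*(b) Let $A_{\epsilon,n}(\Delta)$ be the bounded operator on $\mathcal H_n$ with form $\int_\Delta t_{(H+\epsilon)^{-1/2}\Psi}[F_x]\,dx$. For every density matrix $\rho$ on $\mathcal H_n$,*
$$\operatorname{tr}\rho A(\Delta)=\lim_{\epsilon\downarrow0}\operatorname{tr}\rho A_{\epsilon,n}(\Delta).$$

*For uniqueness it suffices to require (b) for bounded $\Delta$. Moreover:*

*(c) $\langle\Psi,A(\Delta)\Psi\rangle=\sum_{n\ge1}\int_\Delta t_{H^{-1/2}\Psi_n}[F_x]\,dx$ for $\Psi\in\mathcal D$.*

*(d) $U_gA_F^u(\Delta)U_g^{-1}=A^{\Lambda u}_{F\circ\Lambda^{-1}}(g\Delta)$ for $g=(\Lambda,a)$.*

*(e) $A(\Delta)\le A(\Delta')$ whenever $\Delta'$ is a Borel subset of a plane $\Sigma'$ containing $\Sigma'\cap(J^+(\Delta)\cup J^-(\Delta))$. Here $J^\pm$ denote causal future and past.*

These statements restrict to each $\mathcal H_n$ with $n\ge1$. In [1], $F$ is the square of a real test function, or a finite sum of such squares.

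**Theorem B (conditional localization and commutativity).** *Let $f\in C_c^\infty(\mathbb R^4)$ be real, let $\eta>0$, and let $\Delta,\Delta_0$ denote bounded Borel subsets of a plane $\Sigma$.*

*(a) There is a symmetric operator $S(\Delta)$ on $\mathcal D$ with*
$$\langle\Psi,S(\Delta)\Psi\rangle=\int_\Delta\big(t_\Psi[f_x^2]+\eta v^0\|\Psi\|^2\big)\,dx.\tag{2}$$
*It is essentially self-adjoint. Its closure is affiliated with $\mathfrak W(O)$ for every open $O\supset\Delta+\operatorname{supp}f$.*

*(b) Put $\kappa_f=\|\partial_0^2f\|_2^2/16\pi^2$. For all $x$ and $v$, the integrand of (2) is at least $(\eta-\kappa_f)v^0\|\Psi\|^2$. If $\eta>\kappa_f$, it is the flux density of a conserved current in the closed forward cone, $S$ is monotone, and $S(\Delta)\ge(\eta-\kappa_f)v^0|\Delta|$.*

*Now assume $|\Delta_0|>0$ and, for some $c>0$, that $S(\Delta)\ge c|\Delta|$ for all Borel $\Delta\subset\Delta_0$. Put $S_0=\overline{S(\Delta_0)}$.*

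*(c) The space $S_0^{1/2}\mathcal D$ is dense. The operators $S_0^{-1/2}S(\Delta)S_0^{-1/2}$ on it have unique bounded extensions $B(\Delta)$. These form a normalized POVM on $\Delta_0$, absolutely continuous with respect to $dx$.*

*(d) $B(\Delta)\in\mathfrak W(O)$ for every open $O\supset\Delta_0+\operatorname{supp}f$. Hence $B(\Delta)$ commutes with $\mathfrak W(\tilde O)$ whenever $\tilde O$ is causally separated from $O$. In particular it commutes with the effects of any laboratory localized in $\tilde O$, whatever its parameters $\tilde u,\tilde\Sigma,\tilde f,\tilde\eta$.*

*(e) For $\epsilon>0$, the operator $(H+\epsilon)^{-1/2}S(\Delta)(H+\epsilon)^{-1/2}$ has a bounded extension $E(\Delta)$. There is a unitary $V$, independent of $\Delta\subset\Delta_0$, such that*
$$B(\Delta)=V E(\Delta_0)^{-1/2}E(\Delta)E(\Delta_0)^{-1/2}V^*$$
*on the domain of the right side, which is dense.*

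The condition $\eta>\kappa_f$ can be met for any $\eta>0$ and any spatial profile $h$. Take $f(y)=\sqrt\delta\,\chi(\delta y^0)h(\vec y)$ with real test functions satisfying $\|\chi\|_2=\|h\|_2=1$. Then $\|f\|_2=1$ and $\kappa_f=\delta^4\|\chi''\|_2^2/16\pi^2\to0$ as $\delta\to0$. Thus (b) contains Theorem 6.2 of [1].

Section 7 explains why A(d) and B(e) must be formulated as they are here.

## 3. Elementary properties of the energy density

**Conservation.** Since $t_\Psi$ is linear in $v$, we can write $t_\Psi=-P_\Psi\cdot v$ for a smooth bounded vector field $P_\Psi$. The Klein–Gordon equation and the symmetry of $w_\Psi$ give
$$-\operatorname{div}P_\Psi=\tfrac12(\partial'_u-\partial_u)Lw_\Psi|_{z=y}=0 .$$
Smearing with $F_x$ preserves these properties. Recall that a vector $P$ lies in the closed forward cone exactly when $-P\cdot v\ge0$ for all future unit timelike $v$.

**Sum of squares.** For a classical field $\varphi$,
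$$T_{\mu\nu}u^\mu v^\nu=\tfrac12v^0\big((\partial_0\varphi)^2+|\nabla\varphi|^2+m^2\varphi^2\big)+\partial_0\varphi\;\vec v\cdot\nabla\varphi .$$
This is a positive quadratic form in five variables, because $|\vec v|<v^0$. It therefore equals $\sum_{j=1}^5(D_j\varphi)^2$, where the $D_j$ have real constant coefficients and order at most one. Hence
$$t_\Psi(y)=\sum_j(D_j\otimes D_j)w_\Psi(y,y).\tag{3}$$
Write $D_je^{ip\cdot y}=d_j(p)e^{ip\cdot y}$. On the mass shell,
$$\sum_j|d_j(p)|^2=(p\cdot u)(p\cdot v)-\tfrac12(u\cdot v)(p\cdot p+m^2)=p^0|p\cdot v|.\tag{4}$$

**Total energy.** The first term of (1) is diagonal in particle number, and the second vanishes on each $\mathcal H_n$. So the first term contributes to $t_\Psi$ the amount
$$\tau_\Psi(y):=\sum_nt_{\Psi_n}(y)=2\sum_j\|D_j\phi^+(y)\Psi\|^2\ge0 .$$
Plancherel's theorem in the rest frame of $\Sigma$, together with (4), gives
$$\int_\Sigma\tau_\Psi\,dx=2\sum_j\int\frac{|d_j(p)|^2}{2|p\cdot v|}\|a_p\Psi\|^2d\mu=\langle\Psi,H\Psi\rangle.\tag{5}$$

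**A form bound.** For real $G\in C_c^\infty(\mathbb R^4)$,
$$|t_\Psi[G]|\le C_G\langle\Psi,N\Psi\rangle.\tag{6}$$
For the part $\tau_\Psi$, slice the support of $G$ into planes parallel to $\Sigma$ and use (5). The remaining part is
$$2\operatorname{Re}\iint k(p,q)\langle\Psi,a_pa_q\Psi\rangle\,d\mu\,d\mu,\qquad k(p,q)=\hat G(-p-q)\sum_jd_j(p)d_j(q).$$
The kernel $k$ decays rapidly in $p^0+q^0$, so it is square integrable. By Cauchy–Schwarz, this part has modulus at most
$$2\|k\|_2\sum_n\sqrt{(n+1)(n+2)}\,\|\Psi_n\|\|\Psi_{n+2}\|\le2\|k\|_2\langle\Psi,(\mathcal N+1)\Psi\rangle .$$
This proves (6).

We will also use the following observation twice.

**(P)** *Let $q_\Delta$ be quadratic forms on a dense subspace. Suppose that each $\Delta\mapsto q_\Delta(\Psi)$ is a positive, absolutely continuous measure of mass $\|\Psi\|^2$. Then the $q_\Delta$ are the forms of a normalized, absolutely continuous POVM.*

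Indeed, $0\le q_\Delta(\Psi)\le\|\Psi\|^2$ gives operators between $0$ and $1$. Approximation of an arbitrary vector is then uniform in $\Delta$, so it preserves countable additivity and null sets.

## 4. Proof of Theorem A

**Lemma 1.** *Let $P$ be a smooth, bounded, divergence-free vector field with values in the closed forward cone. For $\Delta\subset\Sigma$ and $\Delta'\subset\Sigma'$ as in A(e),*
$$\int_\Delta(-P\cdot v)\,dx\le\int_{\Delta'}(-P\cdot v')\,dx .$$

*Proof.* Let $Y=P+\delta u$ with $\delta>0$. This field is bounded, so its flow is complete. It is timelike, and $-Y\cdot v,\,-Y\cdot v'\ge\delta$. Hence every flow line crosses each of the two planes exactly once, transversally. Following flow lines defines a diffeomorphism $\pi:\Sigma\to\Sigma'$.

The flux form $\iota_Yd^4y$ is closed and annihilated by $\iota_Y$. In flow coordinates it thus involves neither the flow time nor its differential. So $\pi$ preserves flux.

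Let $K\subset\Delta$ be compact. The set $K'=\Sigma'\cap(J^+(K)\cup J^-(K))$ is compact and independent of $\delta$, and $\pi(K)\subset K'\subset\Delta'$. Therefore
$$\int_K(-P\cdot v)\le\int_K(-Y\cdot v)=\int_{\pi(K)}(-Y\cdot v')\le\int_{\Delta'}(-P\cdot v')+\delta\,|u\cdot v'|\,|K'| .$$
Let $\delta\to0$ and take the supremum over $K$. ∎

For $\Psi\in\mathcal D\cap\Omega^\perp$ put
$$q_\Delta(\Psi)=\int_\Delta dx\int F(y)\,\tau_{H^{-1/2}\Psi}(x+y)\,d^4y .$$
The integrand is nonnegative. By Tonelli's theorem and (5) on the planes $\Sigma+y$, we have $q_\Sigma(\Psi)=\|\Psi\|^2$. So (P) gives a POVM, which we extend by zero on $\Omega$. A set lying in two distinct planes is null in both, so there is no ambiguity. This proves (a) and (c).

Part (d) follows from (c) by the tensor transformation law of $t_\Psi$ and a change of variables. Part (e) follows on $\mathcal D$ by applying Lemma 1 to the smeared current $\sum_nP_{H^{-1/2}\Psi_n}$, and then on $\mathcal F$ by density.

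For (b), let $M_\epsilon=H^{1/2}(H+\epsilon)^{-1/2}$. By (c),
$$A_{\epsilon,n}(\Delta)=M_\epsilon A(\Delta)M_\epsilon|_{\mathcal H_n}.$$
On $\Omega^\perp$ we have $H\ge m$, so $M_\epsilon\to1$ in norm there. For $n=0$ both sides of (b) vanish.

Finally, (a) and (b) determine $A(\Delta)$ for bounded $\Delta$, and countable additivity determines the rest. ∎

## 5. The smeared energy density as an integral of squares

Let $\lambda=(j,\xi)$ range over $\{1,\dots,5\}\times\{\xi\in\mathbb R^4:\xi^0>0\}$, and write
$$\int d\lambda=\sum_j\frac{2}{(2\pi)^4}\int_{\xi^0>0}d^4\xi .$$
With $D_j^{\,t}$ the formal transpose, define
$$g_\lambda=D_j^{\,t}\big(e^{-i\xi\cdot y}f\big),\qquad X_\lambda=\phi(g_\lambda),\qquad X_\lambda^\dagger=\phi(\bar g_\lambda).$$
Every $g_\lambda$ is supported in $\operatorname{supp}f$. Explicitly, $X_\lambda=a(\alpha_\lambda)+a^*(\beta_\lambda)$, where
$$\alpha_\lambda(p)=d_j(p)\hat f(\xi-p),\qquad\beta_\lambda(p)=\overline{d_j(p)}\,\hat f(\xi+p).$$

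**Lemma 2.** *For $\Psi\in\mathcal D$:*

1. $c_f:=\int\|X_\lambda\Omega\|^2d\lambda\le v^0\kappa_f$.
2. $\int\|X_\lambda^\dagger X_\lambda\Psi\|\,d\lambda\le C\|N^{13}\Psi\|$.
3. *The operator*
$$T\Psi:=\int X_\lambda^\dagger X_\lambda\Psi\,d\lambda-c_f\Psi\tag{7}$$
*satisfies $\langle\Psi,T\Psi\rangle=t_\Psi[f^2]$.*

The exponent 13 has no significance; any fixed power would serve.

*Proof.* **1.** We have $\|X_\lambda\Omega\|=\|\beta_\lambda\|_2$. Use (4) and substitute $\zeta=\xi+p$:
$$c_f=\frac2{(2\pi)^4}\int_{\zeta^0>0}|\hat f(\zeta)|^2\int_{p^0<\zeta^0}p^0\,(p^0v^0-\vec p\cdot\vec v)\,d\mu(p)\,d^4\zeta .$$
The term $\vec p\cdot\vec v$ integrates to zero. Since $|\vec p|^2\,d|\vec p|\le(p^0)^2dp^0$, the inner integral is at most
$$\frac{v^0}{4\pi^2}\int_0^{\zeta^0}s^3\,ds=\frac{v^0(\zeta^0)^4}{16\pi^2}.$$
As $|\hat f|$ is even, Plancherel's theorem gives the claim.

**2.** Put $\langle\xi\rangle=1+|\xi|$, with the Euclidean norm. On the mass shell, $\langle p\rangle\le Cp^0$ and $|d_j(p)|\le C\langle p\rangle$. Both $\langle\xi\rangle/\langle p\rangle$ and its reciprocal are at most $\langle\xi-p\rangle$. Since $\xi^0>0$, we also have $|p|\le\sqrt2\,p^0\le\sqrt2\,|\xi+p|$, so $\langle p\rangle,\langle\xi\rangle\le C\langle\xi+p\rangle$. The rapid decay of $\hat f$ now gives
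$$|\alpha_\lambda|\le C\langle\xi\rangle^{3}\langle p\rangle^{-2},\qquad|\alpha_\lambda|\le C\langle\xi\rangle^{-8}\langle p\rangle^{9},\qquad|\beta_\lambda|\le C\langle\xi\rangle^{-8}\langle p\rangle^{-2}.$$
Note that $\langle p\rangle^{-2}\in L^2(\mu)$. By the second bound, Cauchy–Schwarz, and $d\Gamma((p^0)^{22})\le H^{22}$,
$$\|a(\alpha_\lambda)\Psi\|\le C\langle\xi\rangle^{-8}\int\langle p\rangle^{-2}\,\langle p\rangle^{11}\|a_p\Psi\|\,d\mu\le C\langle\xi\rangle^{-8}\|H^{11}\Psi\| .$$
With the third bound, this gives $\|X_\lambda\Psi\|\le C\langle\xi\rangle^{-8}\|N^{11}\Psi\|$.

By the first and third bounds, $X_\lambda^\dagger$ has norm at most $C\sqrt{n+2}\,\langle\xi\rangle^3$ on vectors with at most $n+1$ particles. Since $n+2\le CN$ on $\mathcal H_n$,
$$\|X_\lambda^\dagger X_\lambda\Psi_n\|\le C\sqrt{n+2}\,\langle\xi\rangle^{-5}\|N^{11}\Psi_n\|\le C(n+2)^{-3/2}\langle\xi\rangle^{-5}\|N^{13}\Psi\| .$$
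Sum over $n$ and integrate over $\xi$. The integrand in (7) is continuous in $\xi$, so (7) is a norm-convergent integral.

**3.** Let $w_j=(D_j\otimes D_j)w_\Psi$ and
$$G_j(s)=\int f(z+s)f(z)\,w_j(z+s,z)\,d^4z .$$
Then $G_j\in C_c^\infty(\mathbb R^4)$, and $G_j$ is even because $w_j$ is symmetric. Normal ordering $X_\lambda^\dagger X_\lambda$ gives
$$\|X_\lambda\Psi\|^2-\|X_\lambda\Omega\|^2\|\Psi\|^2=\iint e^{i\xi\cdot(y-z)}f(y)f(z)\,w_j(y,z)\,d^4y\,d^4z=\hat G_j(\xi).$$
Since $\hat G_j$ is even, twice its integral over $\xi^0>0$ is its full integral. By Fourier inversion and (3),
$$\langle\Psi,T\Psi\rangle=\sum_jG_j(0)=t_\Psi[f^2].\qquad∎$$

## 6. Proof of Theorem B

**Existence and part (b).** Define
$$S(\Delta)\Psi=\int_\Delta\big(U_xTU_x^{-1}+\eta v^0\big)\Psi\,dx.\tag{8}$$
Translations commute with $N$. So by Lemma 2 the integrand is continuous, $S=S(\Delta)$ is symmetric and satisfies (2), and
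$$\|S\Psi\|\le C\|N^{13}\Psi\|.\tag{9}$$
Formula (7) gives $T\ge-c_f\ge-v^0\kappa_f$. Together with the conservation law of Section 3 and additivity in $\Delta$, this proves (b).

**Essential self-adjointness.** Put $G=\int_\Delta f_x^2\,dx\in C_c^\infty(\mathbb R^4)$. The expectation of $S$ in $e^{-irH}\Psi$ is $t_\Psi[G_{ru}]$ plus a constant. Differentiate at $r=0$, as (9) permits, and use (6):
$$\big|\operatorname{Im}\langle H\Psi,S\Psi\rangle\big|=\tfrac12\big|t_\Psi[\partial_0G]\big|\le C_1\langle\Psi,N\Psi\rangle .$$
Let $R=(1+sN)^{-1}$ with $s>0$. For $\Psi\in\mathcal D$ and $\Phi=R\Psi$ we have $\Psi=\Phi+sN\Phi$, so
$$\big|\operatorname{Im}\langle\Psi,SR\Psi\rangle\big|=s\big|\operatorname{Im}\langle H\Phi,S\Phi\rangle\big|\le C_1s\langle\Phi,N\Phi\rangle\le C_1\|\Psi\|^2 .$$
Thus the symmetric operator $i[S,R]$ on $\mathcal D$ has norm at most $2C_1$. Consequently $[S,R^{13}]=\sum_{l=0}^{12}R^l[S,R]R^{12-l}$ has norm at most $26C_1$. By (9), $SR^{13}$ extends to a bounded operator $Q$, and we have shown that
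$$|\operatorname{Im}\langle\Theta,Q\Theta\rangle|\le13C_1\|\Theta\|^2\qquad(\Theta\in\mathcal F).$$

Suppose $S^*\Theta=i\sigma\Theta$ with $\sigma$ real. Then $\langle\Theta,Q\Psi\rangle=-i\sigma\langle\Theta,R^{13}\Psi\rangle$ for $\Psi\in\mathcal D$, and by continuity for $\Psi=\Theta$. Hence
$$|\sigma|\,\langle\Theta,R^{13}\Theta\rangle\le13C_1\|\Theta\|^2 .$$
Letting $s\to0$ gives $\Theta=0$ whenever $|\sigma|>13C_1$. Both deficiency indices vanish, so $S^*=\bar S$.

**Affiliation.** Let $Z\in\mathfrak W(O)'$ be unitary and let $\Psi,\Phi\in\mathcal D$. For real $g\in C_c^\infty(O)$, $Z$ commutes with $e^{ir\overline{\phi(g)}}$. Differentiating matrix elements at $r=0$, and extending linearly to complex $g$, gives
$$\langle\phi(\bar g)\Psi,Z\Phi\rangle=\langle\Psi,Z\phi(g)\Phi\rangle .$$
Applying this twice gives
$$\langle\phi(\bar g)\phi(g)\Psi,Z\Phi\rangle=\langle\Psi,Z\phi(\bar g)\phi(g)\Phi\rangle .$$
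Take $g=(g_\lambda)_x$ with $x\in\Delta$. Its support lies in $x+\operatorname{supp}f\subset O$. Integrating over $\lambda$ and $x$, as in (7) and (8), yields
$$\langle S\Psi,Z\Phi\rangle=\langle\Psi,ZS\Phi\rangle .$$
So $S\subset Z^{-1}S^*Z=Z^{-1}\bar SZ$. Since $S$ has only one self-adjoint extension, $\bar S=Z^{-1}\bar SZ$. This completes (a).

**Parts (c) and (d).** The operator $S_0$ is boundedly invertible and has core $\mathcal D$, so $S_0\mathcal D$ is dense. The operator $S_0^{-1/2}$ is bounded with dense range, so $S_0^{1/2}\mathcal D=S_0^{-1/2}(S_0\mathcal D)$ is dense too.

For $\Delta\subset\Delta_0$, additivity gives $0\le S(\Delta)\le S(\Delta_0)$. Put
$$B_n=S_0^{-1/2}\,\min\!\big(\overline{S(\Delta)},\,n\big)\,S_0^{-1/2}.$$
By (a), all three factors belong to $\mathfrak W(O)$. For $\Psi=S_0^{1/2}\Phi$ with $\Phi\in\mathcal D$,
$$0\le\langle\Psi,B_n\Psi\rangle\le\langle\Phi,S(\Delta)\Phi\rangle\le\|\Psi\|^2,\qquad B_n\Psi\to S_0^{-1/2}S(\Delta)\Phi .$$
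So the $B_n$ are contractions converging on a dense set. Their strong limit is the required extension $B(\Delta)$, and it belongs to $\mathfrak W(O)$. Moreover,
$$\langle S_0^{1/2}\Phi,\,B(\Delta)S_0^{1/2}\Phi\rangle=\langle\Phi,S(\Delta)\Phi\rangle.\tag{10}$$
By (2), the right side is a positive, absolutely continuous measure on $\Delta_0$ of mass $\|S_0^{1/2}\Phi\|^2$. Observation (P) finishes (c). The commutativity statements in (d) follow because causally separated Weyl algebras commute.

**Part (e).** The operator $K=S_0^{1/2}(H+\epsilon)^{-1/2}$ is closed, and it is bounded on $\mathcal D$ by (6). Hence it is bounded and everywhere defined. It is injective, and its range contains the dense space $S_0^{1/2}\mathcal D$. So $K=V|K|$ with $V$ unitary.

By (10), $E(\Delta)=K^*B(\Delta)K$. In particular $E(\Delta_0)=|K|^2$, and
$$E(\Delta)=E(\Delta_0)^{1/2}\,V^*B(\Delta)V\,E(\Delta_0)^{1/2}.$$
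This is the asserted identity on the dense domain $V\operatorname{Ran}|K|$. ∎

## 7. Comparison with the statements in [1]

Nothing in this section is needed for the proofs. Our $S(\Delta)$, $B(\Delta)$ and $E(\Delta)$ are the operators $\mathsf H^u_{f,\eta}(\Delta)$, $B_{\Delta_0}(\Delta)^u_{f,\eta}$ and $\mathsf A^u_{f,\epsilon,\eta}(\Delta)$ of [1]. We do not revisit that paper's discussion of first moments and the large-mass limit.

**The regularized operator.** In [1], A(b) is stated for sets of finite or cofinite measure, using a bounded operator $\mathsf A^u_{f,\epsilon}(\Delta)$ with the same form on all of $\mathcal F$. Only its compression $A_{\epsilon,n}(\Delta)$ enters the trace.

Its existence also follows from Section 3. For finite measure, use (6), whose constant is unchanged when $G$ is translated. For cofinite measure, subtract from the case $\Delta=\Sigma$. In that case the pair term is a Schwartz function on $\Sigma$ whose integral involves only momenta with $p+q$ parallel to $v$. There
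$$\sum_jd_j(p)d_j(q)=-\tfrac12\big[(p\cdot u)(q\cdot v)+(p\cdot v)(q\cdot u)+(u\cdot v)(m^2-p\cdot q)\big]=0,$$
so (5) gives the operator $H(H+\epsilon)^{-1}$.

**Covariance.** The profile $F$ must be transformed along with $u$. It is transformed in Proposition 5.1(c) of [1], although the notation of Theorem 5.2 there suppresses this. Covariance with $F$ held fixed is impossible, for the following reason.

For $v=u$, the one-particle form $t_\Psi[F]$ has kernel $\hat F(p-q)(p^0q^0+\vec p\cdot\vec q+m^2)$, and the second factor is positive. Hence $A_F^u$ determines the entire function $\hat F$ on the open set of nonzero spacelike vectors, and so determines $F$. By A(d), covariance at fixed $F$ would make $F$ Lorentz invariant. No nonzero test function is Lorentz invariant.

**The inverse in B(e).** The proof of Theorem 6.10 in [1] treats $E(\Delta_0)^{-1}$ as bounded, but it is not. Take a unit one-particle vector in $\mathcal D$ with energy at least $M$, and translate it to infinity along $\Sigma$. By (5), the stress-tensor contribution to its expectation of $E(\Delta_0)$ tends to zero. The remainder is at most $\eta v^0|\Delta_0|/M$, and $M$ is arbitrary. The identity must therefore be read on its natural dense domain, or with a closure, as proved above.
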